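\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\tF}{F^{(0)}}
\newcommand{\und}{\qquad\textrm{and}\qquad}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cW}{{\cal W}}
\def\pa{\partial}
\def\diff{{\rm d}}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Curved WDVV equation on warped products:\\[8pt] structure and regularity of all solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\begin{abstract}\noindent
The curved Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equation of ${\cal N}{=}\,4$ mechanics has known
solutions on isotropic spaces, obtained from flat solutions by an ansatz. We determine the structure of
\emph{all} solutions on an \emph{arbitrary} warped product with fibre of dimension at least two.
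Locally on a dense open set, every solution is lifted from the fibre, enlarged by resonant base directions
which are absent in general. For isotropic spaces of dimension $n\ge3$ whose curvature is nowhere locally
constant, this gives the complete list of solutions: the known family and one new branch. We also decide when a
solution is regular at the centre. For an analytic metric $\diff\rho^2+h(\rho)^2\diff\Omega^2$ of non-constant
curvature, such a solution exists if and only if $h'\ge1$ and $h'-1$ vanishes at $\rho=0$ to an order divisible by four.
The Euclidean Schwarzschild and Reissner--Nordstr\"om metrics have no local solution in any dimension $n\ge4$.
\end{abstract}

\section{Curved WDVV equation and its levels}

The WDVV equation~\cite{W,DVV} was extended to a Riemannian manifold $(M,g)$ by Kozyrev, Krivonos, Lechtenfeld,
Nersessian and Sutulin~\cite{KKLNS1}, who obtained it as the condition for ${\cal N}{=}\,4$ supersymmetry of
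mechanics on~$M$. The unknown is a real, totally symmetric tensor $F_{ijk}$. We write $F_X$ for the symmetric
endomorphism $X^iF^k{}_{ij}$ and allow one extra constant~$\kappa$:
\begin{subequations}\label{wdvv}
\begin{align}
(\nabla_XF)_Y &= (\nabla_YF)_X\ ,\\
R(X,Y)+[F_X,F_Y] &= \kappa\,X\wedge Y\ .
\end{align}
\end{subequations}
Here $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$.
We call $F$ a \emph{solution of level~$\kappa$}. The curved WDVV equation is the case $\kappa=0$, and
`solution' alone refers to it. The other levels appear on the fibres. In dimension one, every $F$ is a solution
of every level. All objects are smooth.

The two equations \p{wdvv} are the symmetric and the antisymmetric part of the single condition
\be\label{RD}
R^D(X,Y)=\kappa\,X\wedge Y \qquad\textrm{for}\qquad D=\nabla+F\ .
\ee
In other words, $(g,D)$ is a statistical structure of constant curvature~\cite{Kurose}. For $\kappa=0$ the metric is a
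Hessian $\pa_i\pa_jG$ in the affine coordinates of $D$~\cite{AA,Kozyrev}. Every surface has local
solutions~\cite{Bryant}, but a generic metric in dimension $n\ge3$ has none~\cite{AA}.

The main result of~\cite{KKLNS1} concerns isotropic metrics $f(r)^{-2}\delta_{ij}$. In the slightly wider form
given in~\cite{KKLNS2}, it says that for each flat solution $\tF$ with $x^i\tF_{ijk}=c\,\delta_{jk}$ the tensor
\be\label{old}
F_{ijk}=a(r)\,x^ix^jx^k+b(r)\bigl(\delta_{ij}x^k+\delta_{jk}x^i+\delta_{ki}x^j\bigr)+f^{-2}\tF_{ijk}
\ee
is a solution for explicit functions $a$ and $b$. This leaves open whether there are other solutions, whether
the singularity at $r=0$ can be avoided, and what happens with less symmetry.

Related constructions over a one-dimensional base are known as generalized Calabi compositions of affine
hypersurfaces~\cite{ADSV} and as cones of Hesse--Frobenius structures~\cite{Vollmer}.
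Fujitani~\cite{Fujitani} classified dually flat structures on cones under assumptions on the form of the connection.
Without such assumptions, Chen obtained inequalities for the warping function of an affine hypersurface
(see~\cite{ChenSurvey}), and affine hyperspheres whose metric is a product of two space forms were classified
in~\cite{CHMV}. For submanifolds of space forms, sufficient conditions for a warped product to split
are given in~\cite{DV}.

In this Letter we treat all warped products with fibre of dimension at least two, and we assume nothing about the
form of~$F$. Section~2 describes a lift from the fibre over a base of any dimension. Section~3 contains our main
result, Theorem~\ref{T2}, which shows that these lifts account for all solutions. Section~4 uses it to answer the
three questions above.

\section{Lifting solutions to warped products}

Let $B$ and $(N,\gamma)$ be connected Riemannian manifolds, $h>0$ a function on $B$, and
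\be
M=B\times_hN\ ,\qquad g=g_B+h^2\gamma\ ,\qquad m=\dim N\ .
\ee
Points of $M$ are written $(x,y)$. The letters $X,Y,Z$ denote vector fields on $B$ (horizontal), and
$U,V,V'$ vector fields on $N$ (vertical). Vectors and one-forms are identified by $g$. With
$\eta=\diff\log h$ and the symmetric operator $A=-h^{-1}\nabla\diff h$ on $TB$, one has~\cite[Ch.~7]{ONeill}
\be\label{LC}
\begin{aligned}
&\nabla_XY=\nabla^B_XY\ ,\qquad \nabla_XU=\nabla_UX=\eta(X)U\ ,\qquad \nabla_UV=\nabla^N_UV-g(U,V)\,\eta\ ,\\[2pt]
&R(X,Y)=R^B(X,Y)\ ,\qquad R(X,U)=AX\wedge U\ ,\qquad R(U,V)=R^N(U,V)-|\eta|^2\,U\wedge V\ .
\end{aligned}
\ee
Here $R^B$ annihilates vertical vectors and $R^N$ horizontal ones. Note that $U\wedge V=h^2\,U\wedge_\gamma V$.

\subsection{The lift}

Take symmetric cubic tensors $F^B$ on $B$ and $C$ on $N$, and a one-form $\beta$ on $B$. Put
\be\label{ansatz}
F_XY=F^B_XY\ ,\qquad F_XU=F_UX=\beta(X)\,U\ ,\qquad F_UV=C_UV+g(U,V)\,\beta\ ,
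\ee
where the index of $C$ is raised with $\gamma$. With $\pi_\pm=\eta\pm\beta$, $D^B=\nabla^B+F^B$ and
$D^N=\nabla^N+C$, the connection $D$ is
\be\label{D}
D_XY=D^B_XY\ ,\qquad D_XU=D_UX=\pi_+(X)\,U\ ,\qquad D_UV=D^N_UV-g(U,V)\,\pi_-\ .
\ee
Using $\pi_++\pi_-=2\eta$ and the total symmetry of $D^N\gamma=-2C$, we find its curvature:
\be
\begin{aligned}
R^D(X,Y)Z&=R^{D^B}(X,Y)Z\ ,\qquad R^D(X,Y)U=\diff\pi_+(X,Y)\,U\ ,\qquad R^D(U,V)X=0\ ,\\
R^D(X,U)Y&=\bigl[(\nabla_X\pi_+)(Y)-\pi_+(F^B_XY)+\pi_+(X)\pi_+(Y)\bigr]\,U\ ,\\
R^D(X,U)V&=-g(U,V)\,\bigl[\nabla_X\pi_-+F^B_X\pi_-+\pi_-(X)\,\pi_-\bigr]\ ,\\
R^D(U,V)V'&=R^{D^N}(U,V)V'-g(\pi_+,\pi_-)\,(U\wedge V)V'\ .
\end{aligned}
\ee
Write $F^B{\cdot}\pi$ for the symmetric form $\pi(F^B_XY)$. Then \p{RD} holds precisely when $F^B$ has
level~$\kappa$, the one-forms obey
\be\label{pieq}
\nabla\pi_\pm\mp F^B{\cdot}\pi_\pm+\pi_\pm\otimes\pi_\pm+\kappa\,g_B=0\ ,
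\ee
and $C$ has level $k=h^2\bigl(g(\pi_+,\pi_-)+\kappa\bigr)$. By \p{pieq} the $\pi_\pm$ are closed. Locally on $B$
we may therefore write $\pi_\pm=\diff\log u_\pm$ with $u_+u_-=h^2$, and the conditions become
\be\label{ueq}
\nabla\diff u_\pm\mp F^B{\cdot}\diff u_\pm+\kappa\,u_\pm\,g_B=0
\und k=g(\diff u_+,\diff u_-)+\kappa\,u_+u_-\ .
\ee
The first equation makes $k$ constant, since the $F^B$ terms and the $\kappa$ terms in $\diff k$ cancel separately.
A solution of the form \p{ansatz} will be called a \emph{lift from~$N$}.

\subsection{Adapted solutions}

We call a solution of level $\kappa$ \emph{adapted} if, for every horizontal $X$, the operator $F_X$ acts on
vertical vectors as a scalar. Let $m\ge2$. We first consider a single field $X$ with this property,
\be\label{scalar}
F_XU=\lambda\,U\quad\textrm{for all }U\ ,\qquad\textrm{and put}\qquad T=F_X-\lambda\ .
\ee
The operator $T$ is symmetric and annihilates vertical vectors, so its image is horizontal. From \p{LC},
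\be\label{cod1}
(\nabla_UF)_XV=U(\lambda)\,V-\eta(X)\,F_UV+g(U,V)\,T\eta\ .
\ee
By (\ref{wdvv}a) this is symmetric in $U$ and $V$. Since $m\ge2$, it follows that $U(\lambda)=0$. Next,
\be
\begin{aligned}
(\nabla_UF)_XY&=\pa_U(TY)+\eta(F_XY)\,U-\eta(X)\,F_YU-\lambda\,\eta(Y)\,U\ ,\\
(\nabla_YF)_XU&=Y(\lambda)\,U-F_{\nabla_YX}U\ ,
\end{aligned}
\ee
where $\pa_U$ is the ordinary $y$-derivative of a vector in the fixed space $T_xB$. Equating the two gives
\be\label{cod2}
F_{SY}U+\pa_U(TY)=\bigl[Y(\lambda)+\lambda\,\eta(Y)-\eta(F_XY)\bigr]\,U
\qquad\textrm{with}\qquad SY=\nabla_YX-\eta(X)\,Y\ .
\ee

Now suppose that $F$ is adapted. By total symmetry it has the form \p{ansatz} at each point, and we have just
seen that $\beta$ does not depend on $y$. The horizontal part of \p{cod2} reads $\pa_U(TY)=0$, so $F^B$ does not depend
on $y$ either. Finally, the vertical part of $(\nabla_XF)_UV$ is $\pa_X(C_UV)-\eta(X)C_UV$, and that of \p{cod1}
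is $-\eta(X)C_UV$. Hence $C$ does not depend on $x$. We have shown the following.

\begin{theorem}\label{T1}
Let $F^B$ be a solution of level $\kappa$ on $B$, let $u_\pm>0$ obey \p{ueq} with $u_+u_-=h^2$, and let $C$ be
a solution of level $k$ on $N$. Then \p{ansatz} with $\beta=\frac12\diff\log(u_+/u_-)$ is a solution of level $\kappa$
on $B\times_hN$. For $m\ge2$, every adapted solution of level $\kappa$ is such a lift, with $u_\pm$ defined locally on~$B$.
\end{theorem}

\noindent{\bf Remark.\ }
For $\kappa=0$, the equation for $u_\mp$ is the prepotential equation of ${\cal N}{=}\,4$ mechanics~\cite{KKLNS2} for
the structure functions $\pm F^B$. Thus $h^2$ must be a product of two prepotentials. In the affine coordinates of $D^B$ the base data are explicit,
\be
(g_B)_{ij}=\pa_i\pa_jG\ ,\qquad F^B_{ijk}=-\tfrac12\pa_i\pa_j\pa_kG\ ,\qquad
u_+=s_0+s_ix^i\ ,\qquad u_-=t^0+t^i\pa_iG\ ,
\ee
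with constants $s$ and $t$, and $k=s_it^i$.

\section{Structure of the general solution}

Throughout this section $m\ge2$, and $F$ is an arbitrary solution of level $\kappa$ on $B\times_hN$.

\subsection{Resonances}

The answer depends on one object on the base and one on the fibre. The first is the symmetric operator
\be
P=|\diff h|^2-h\,\nabla\diff h=|\diff h|^2+h^2A\qquad\textrm{on}\quad TB\ .
\ee
The second is the set $\Sigma(N)$ of those numbers which are eigenvalues of the curvature operator
$U\wedge_\gamma V\mapsto R^N(U,V)$ throughout some non-empty open subset of $N$. This set is countable, because
each member of a countable base of $N$ contributes finitely many numbers. For the unit sphere, $\Sigma=\{1\}$.
An eigenvalue of $P$ is called \emph{resonant} if it lies in $\Sigma(N)$.

For $x\in B$, let $\cH_x\subset T_xB$ be the space of all $X$ such that $F_X$ is scalar on vertical vectors
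at $(x,y)$ for \emph{every} $y\in N$. We claim that $\cH_x$ contains each eigenvector of $P$ with non-resonant eigenvalue.

The tool is a cyclic identity, which is a form of the `Tsinghua principle' of affine geometry~\cite{ALVW}.
For arbitrary tangent vectors $e_1,e_2,e_3$, with $\odot$ the symmetrized tensor product, we have
\be\label{comm}
[F_{e_1},e_2\wedge e_3]=F_{e_1}e_2\odot e_3-F_{e_1}e_3\odot e_2\ .
\ee
The cyclic sum of \p{comm} vanishes because $F$ is symmetric. Together with (\ref{wdvv}b) and the Jacobi identity
for the three operators $F_{e_i}$, this yields
\be\label{cyc}
\sum_{\rm cyclic}\bigl[F_{e_1},\,R(e_2,e_3)-\alpha\,e_2\wedge e_3\bigr]=0\qquad\textrm{for every number }\alpha\ .
\ee
Let $AX=\alpha X$, so that $PX=\nu X$ with $\nu=|\diff h|^2+h^2\alpha$. Apply \p{cyc} to $X,U,V$.
By \p{LC} two of the three terms vanish, and we are left with
\be
\bigl[F_X,\,R^N(U,V)-\nu\,U\wedge_\gamma V\bigr]=0\ .
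\ee
At a point $y$ where $\nu$ is not an eigenvalue of the curvature operator, the second entries span all of
$so(T_yN)$. Then \p{comm} gives $F_XU\odot V=F_XV\odot U$ for all $U$ and $V$. Evaluated on $V$, for orthonormal $U$ and $V$,
this reads $F_XU+g(F_XU,V)V=g(F_XV,V)U$. Pairing with $V$ shows that the middle term is zero. So every vertical
vector is an eigenvector of $F_X$, and $F_X$ is scalar on them. If $\nu\notin\Sigma(N)$, such points $y$ are dense,
and the claim follows by continuity.

\subsection{Enlarging the fibre}

It remains to understand the case $\cH\ne TB$. The function $\dim\cH_x$ is upper semicontinuous, hence locally constant
on a dense open subset of $B$. We work on this subset. There $\cH$ is locally cut out by the conditions at finitely many
points $y$, so it is a smooth distribution. Let $\cW$ be its orthogonal complement in $TB$. Fix a section $X$ of $\cH$, and
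define $\lambda$, $T$ and $S$ by \p{scalar} and \p{cod2}.

Apply (\ref{wdvv}b) for the pair $(X,Y)$ to $U$, and for the pair $(X,U)$ to $V$. By \p{LC} we obtain
\be\label{gauss}
T\,F_YU=0\und T\,F_UV=g(U,V)\,(\kappa-A)X\ .
\ee
Pairing both equations with $Z$ and using the symmetry of $T$ and $F$, we get
\be\label{TZ}
F_{TZ}\,U=g\bigl((\kappa-A)X,Z\bigr)\,U\ .
\ee
This does not yet place $TZ$ in $\cH$, because $T$ might vary along the fibre. To exclude this, apply $T$ to \p{cod2}.
The first term is annihilated by \p{gauss}, and the right-hand side is vertical. Thus $T\,\pa_UT=0$ on $T_xB$.
Transposing gives $(\pa_UT)\,T=0$, and so $T^2$ does not depend on $y$. Since $T$ is symmetric, $\ker T=\ker T^2$ does not
depend on $y$ either, and $\pa_UT$ vanishes on it. It also vanishes on the complementary space ${\rm im}\,T$.
Hence $\pa_UT=0$.

Now \p{TZ} and \p{cod2} hold at every $y$ with fixed vectors $TZ$ and $SY$. Therefore
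\be\label{inH}
TZ\in\cH\und \nabla_YX-\eta(X)\,Y\in\cH\qquad\textrm{for all horizontal }Y,Z\ .
\ee
By the first relation, the symmetric operator $T$ annihilates $\cW$. Inserting $Z\in\cW$ in \p{TZ} then gives
\be\label{AHW}
g(AX,Z)=0\qquad\textrm{for}\quad Z\in\cW\ .
\ee
By the second relation in \p{inH}, $\cH$ is totally geodesic, and
$g(\nabla_YZ,X)=-\eta(X)\,g(Y,Z)$ for sections $Y,Z$ of $\cW$. So $\cW$ is integrable and umbilic, with mean
curvature vector $-\eta^{\cH}$, where $\eta^{\cH}$ is the $\cH$-component of $\eta$. This vector is parallel in the normal
bundle of the leaves: for $Y\in\cW$, \p{inH} and \p{AHW} give
\be
g(\nabla_Y\eta^{\cH},X)=Y\bigl(\eta(X)\bigr)-\eta(SY)=(\nabla_Y\eta)(X)+\eta(X)\eta(Y)=-g(AX,Y)=0\ .
\ee

Hiepko's theorem~\cite{Hiepko} states that a totally geodesic distribution, whose orthogonal complement is umbilic
with parallel mean curvature vector, is locally the base direction of a warped product. The mean curvature vector is
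minus the logarithmic gradient of the warping function. Thus, locally, $B=B_1\times_{h_1}B_2$ with
$TB_1=\cH$, $TB_2=\cW$ and $\diff\log h_1=\eta^{\cH}$. The quotient $h_2=h/h_1$ is a function on $B_2$, and
\be\label{big}
M=B_1\times_{h_1}\widetilde N\qquad\textrm{with}\qquad \widetilde N=B_2\times_{h_2}N\ .
\ee
Since $T$ annihilates $\cW$ as well as the vertical vectors, $F$ is adapted to \p{big}. By Theorem~\ref{T1} it is a lift
from~$\widetilde N$.

By \p{AHW}, $\cW$ is spanned by eigenvectors of $P$. They do not lie in $\cH$, so their eigenvalues are resonant.
These eigenvalues are continuous functions with values in a countable set, hence locally constant. Finally,
$P|_{\cW}$ is the operator $P_2$ built from $(B_2,h_2)$ alone. Indeed, by \p{LC},
$|\diff h|^2=h_2^2|\diff h_1|^2+|\diff h_2|_{B_2}^2$ and
$h\nabla\diff h|_{\cW}=h_2^2|\diff h_1|^2+h_2\nabla^{B_2}\diff h_2$. This proves part (a) of our main result.

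\begin{theorem}\label{T2}
Let $F$ be a solution of any level on a warped product $B\times_hN$ with $\dim N\ge2$.
\begin{itemize}
\item[\rm(a)] Near each point of a dense open subset of $B$ there is a decomposition \p{big} such that $F$ is a lift
from $\widetilde N$ and all eigenvalues of $P_2=P|_{TB_2}$ are constants in $\Sigma(N)$. Either of $B_1$, $B_2$ may be a point.
\item[\rm(b)] If $P$ has no resonant eigenvalue at a dense set of points of $B$, then the solutions on $B\times_hN$ are
exactly the lifts from $N$. This hypothesis holds for every fibre if no eigenvalue of $P$ is constant on an open set.
It holds for every base and warping function if $\Sigma(N)$ is empty.
\end{itemize}
\end{theorem}

For part (b), Section~3.1 gives $\cH_x=T_xB$ on a dense set. So $F$ is adapted everywhere by continuity, and
Theorem~\ref{T1} applies. If no eigenvalue of $P$ is constant on an open set, then each of the countably many closed sets
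$\{\det(P-\nu)=0\}$ with $\nu\in\Sigma(N)$ is nowhere dense. The hypothesis then follows from Baire's theorem.

\medskip\noindent{\bf Remark.\ }
The enlarged fibre cannot be dispensed with. Flat space is the cone over the unit sphere, with $P=1$, and its solutions
$\sum_i\varphi_i(x^i)\,(\diff x^i)^3$ are in general not lifts from the sphere.

\section{Spaces with rotational symmetry}

\subsection{Isotropic spaces}

Over an interval with arc length $\rho$, write $\beta=(\sigma/h)\,\diff\rho$ and $F^B=(\omega+\sigma/h)\,\diff\rho^3$.
As a cubic form, the lift is
\be\label{lift1}
F=\Bigl(\omega+\frac\sigma h\Bigr)\diff\rho^3+3\,\sigma h\,\diff\rho\;\gamma+h^2\,C\ .
\ee
With a prime for $\diff/\diff\rho$, the equations \p{pieq} become $(h'\pm\sigma)'=\pm\omega\,(h'\pm\sigma)-\kappa h$. That is,
\be\label{ode}
h''+\kappa h=\omega\,\sigma\ ,\qquad \sigma'=\omega\,h'\ ,\qquad k=h'^2+\kappa h^2-\sigma^2\ .
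\ee
Wherever $h'^2+\kappa h^2>k$, they are solved by $\sigma=\pm\sqrt{h'^2+\kappa h^2-k}$ and $\omega=(h''+\kappa h)/\sigma$.

An isotropic space has $g=\diff\rho^2+h(\rho)^2\diff\Omega^2_{n-1}$, with radial curvature $-h''/h$ and tangential
curvature $(1-h'^2)/h^2$. The two agree exactly where $P=h'^2-hh''$ takes the resonant value~$1$. If they agree on an
interval, the curvature is constant there by Schur's lemma. In Sections~4.1 and~4.2 we assume that
\be\label{nc}
n\ge3\qquad\textrm{and no open subset of $M$ has constant curvature.}
\ee
This holds for every analytic isotropic metric of non-constant curvature with $n\ge3$. Theorem~\ref{T2}(b) applies to any product neighbourhood and gives

\begin{theorem}\label{T3}
Under \p{nc}, the local solutions of the curved WDVV equation on an isotropic space are exactly the tensors \p{lift1},
where $\sigma$ and $\omega$ obey \p{ode} with $\kappa=0$, and $C$ is a local solution of level $k\in\R$ on the unit sphere $S^{n-1}$.
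\end{theorem}

The constant $k=h'^2-\sigma^2$ is an invariant of the solution. It separates two branches.

\medskip\noindent{\it The branch $k\le1$.\ }
Put $k=1-c^2$. For flat space, $h=r$, the lift of $C$ with $\sigma=c$ and $\omega=0$ is a flat WDVV solution obeying
$x^i\tF_{ijk}=c\,\delta_{jk}$. Conversely, every such $\tF$ is adapted, so it arises in this way. In conformal
coordinates $h=r/f$ and $\diff\rho=\diff r/f$. The terms $h^2C$ in $F$ and in $f^{-2}\tF$ therefore cancel, and the
difference of the two tensors has the form of the first two terms in \p{old}. So this branch is precisely the family \p{old}.
The square root found in~\cite{KKLNS1} is $f\sigma$, up to sign.

\medskip\noindent{\it The branch $k>1$.\ }
These solutions are real, but they are not of the form \p{old} with a real $\tF$. They exist wherever $h'^2>1$, that is,
wherever the tangential curvature is negative. For an explicit example, write the sphere as
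$\diff\theta^2+\sin^2\!\theta\,\diff\Omega^2_{n-2}$ and solve \p{ode} on it at level~$k$ by
$\sigma=\sqrt{k-1}\,\sin\theta$ and $\omega=\sqrt{k-1}$. The fibre $S^{n-2}$ then needs level~$1$, for which the zero tensor will do.
This gives
\be
C=\sqrt{k-1}\,\bigl(2\,\diff\theta^3+3\sin^2\!\theta\,\diff\theta\,\diff\Omega^2_{n-2}\bigr)\ ,
\ee
which is, up to scale, the cubic form of Chen's Lagrangian pseudo-sphere~\cite{Chen97}. Its lift with $\sigma=\pm\sqrt{h'^2-k}$
is an $SO(n{-}1)$-invariant solution on the region $h'^2>k$, singular only along a line.

\medskip\noindent{\bf Remark.\ }
Every level $k$ occurs on $S^m$ minus a great $S^{m-2}$. This is trivial for $m=1$. For the induction step, use \p{ode} with
$h=\sin\theta$ and a fibre level $k_1<\min(1,k)$, so that $\sigma^2=\cos^2\theta+k\sin^2\theta-k_1>0$.
Taking $k<0$ in \p{lift1}, we see that every isotropic space has solutions which are regular away from an axis of codimension two.

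\subsection{Regular solutions}

Suppose that a solution is regular on a whole shell $I\times S^m$, where $m=n-1\ge2$. Then $C$ is defined on all of~$S^m$.
We show that this forces $k=1$.

If $k<1$, then $C/\sqrt{1-k}$ has level zero. By \p{RD} the simply connected manifold $S^m$ would carry a flat torsion-free connection.
Its affine coordinates would give a local diffeomorphism $S^m\to\R^m$, which is impossible.

To exclude $k>1$ we use an argument familiar from Lagrangian geometry~\cite{Chen00}. The one-form $t(U)={\rm tr}\,C_U$ is closed by
(\ref{wdvv}a). It is therefore exact and has a zero. The double trace of (\ref{wdvv}b) reads
\be
|t|^2-|C|^2=m(m-1)(k-1)\ ,
\ee
and at a zero of $t$ this gives $k\le1$.

Hence $h'^2=1+\sigma^2$. Orienting $\rho$ so that $h'>0$, we can write the solution of \p{ode} as
\be\label{theta}
h'=\cosh\vartheta\ ,\qquad \sigma=\sinh\vartheta\ ,\qquad \omega=\vartheta'
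\ee
with a smooth function $\vartheta$. Conversely, any such $\vartheta$ gives a solution on the shell, with $C=0$.

Now let the space have a centre $\rho=0$, so that $h$ extends to a smooth odd function with $h'(0)=1$. Let $F$ be smooth on a
ball around the centre. The last term of \p{lift1} is orthogonal to the others and has norm $|C|_\gamma/h$, so $C=0$.
Follow a geodesic through the centre, with unit tangent $e$ and a parallel unit normal $e_\perp$. Along it, $F(e,e_\perp,e_\perp)$ is
the odd extension of $\sigma/h$, and it is smooth. Thus $\sigma$ and $\vartheta$ extend to smooth even functions.

Conversely, let $\vartheta$ be smooth and even with $h'=\cosh\vartheta$. Then $\vartheta(0)=0$. In terms of the smooth one-form
$\xi=\rho\,\diff\rho$, the lift with $C=0$ is
\be\label{reg}
F=\frac{3\sinh\vartheta}{\rho\,h}\;\xi\,g+\frac1{\rho^3}\Bigl(\vartheta'-\frac{2\sinh\vartheta}{h}\Bigr)\,\xi^3\ .
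\ee
The bracket is smooth and odd, and its derivative at zero is $\vartheta''(0)-\vartheta''(0)=0$. So both coefficients are smooth even
functions of $\rho$. By Whitney's theorem~\cite{Whitney} they are smooth functions of $\rho^2$, and $F$ is smooth at the centre.

Finally, let $h$ be analytic. Since $h'-1=2\sinh^2(\vartheta/2)$, we need $h'\ge1$ and a smooth even square root of $h'-1$. A non-negative
analytic function on an interval, not identically zero, has exactly two smooth square roots, and they are analytic. If $h'-1$ vanishes to order
$2j$ at the origin, these roots have parity $(-1)^j$. We arrive at

\begin{theorem}\label{T4}
Assume \p{nc}.
\begin{itemize}
\item[\rm(a)] A shell $I\times S^{n-1}$ carries a solution if and only if $|h'|=\cosh\vartheta$ for a smooth function $\vartheta$ on~$I$.
\item[\rm(b)] On a ball around the centre, the solutions are exactly the tensors \p{reg}, where $\vartheta$ is smooth and even and $h'=\cosh\vartheta$.
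\item[\rm(c)] For analytic $h$, the ball carries a solution if and only if $h'\ge1$ on it and the order of vanishing of $h'-1$ at $\rho=0$ is
divisible by four. There are then exactly two solutions, $\pm F$.
\end{itemize}
\end{theorem}

This also settles global existence under \p{nc}. A complete, simply connected isotropic space is $S^n$, $\R\times S^{n-1}$ or $\R^n$.
In the first case $h'$ has a zero, and in the second $|h'|\ge1$ is incompatible with $h>0$. So only $\R^n$ remains, and there (b) decides.
For instance, $h'=\cosh(\rho^2)$ gives two global solutions, while $h'=1+\rho^6$ gives none.

If the curvature at the centre is non-zero, then $h'-1$ vanishes to order two, and no solution is regular there. The paraboloid of revolution in $\R^{n+1}$,
$n\ge3$, is thus an analytic manifold which has a solution near every point except its vertex. By (a), every solution is singular
somewhere on each sphere with $h'^2<1$. For $n=3$ the one-dimensional axis in the Remark above is therefore of the least possible dimension.

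\subsection{Spherically symmetric spaces}

Let $N=S^m$ with $m\ge2$, and let $\dim B\le2$. On the enlarged fibre of Theorem~\ref{T2}(a) we have $P_2=1$, which means
\be
\nabla\diff h_2=-\mu\,h_2\,g_{B_2}\qquad\textrm{with}\qquad \mu=\bigl(1-|\diff h_2|^2\bigr)/h_2^2\ .
\ee
If $B_2$ is not a point, differentiation gives $\diff\mu=0$, and by \p{LC} all mixed and vertical planes of $\widetilde N$ have curvature $\mu$.
The function $h_2$ is not constant on any open set, since that would require both $\mu=0$ and $\mu=h_2^{-2}$. If $B_2$ is a surface, the Ricci identity
$R(X,Y)\diff h_2=\mu\,(X\wedge Y)\diff h_2$ then shows that its curvature is $\mu$ as well. Thus, \emph{on a spherically symmetric space with base of
dimension at most two, every solution is a lift from a space of constant curvature}, locally on a dense open set.

As a last application consider the Euclidean black-hole metrics
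\be\label{bh}
g=\Phi(r)\,\diff\tau^2+\frac{\diff r^2}{\Phi(r)}+r^2\gamma\ ,
\ee
with any horizon metric $\gamma$ of dimension at least two. The base has curvature $-\frac12\Phi_{rr}$, and $h=r$ obeys
$\nabla\diff r=\frac12\Phi_r\,g_B$. Hence $A=\alpha=-\Phi_r/2r$ and $P=\Phi-\frac12r\Phi_r$ are scalars.

Suppose that there is a solution on an open set where $r\Phi_{rr}\ne\Phi_r$. There $P_r\ne0$, so by Theorem~\ref{T2}(b) the solution is a lift from the horizon.
The second equation in \p{gauss} becomes $F_X\beta=\beta(X)\beta-\alpha X$. Consequently
\be
R(X,Y)\beta=-[F_X,F_Y]\,\beta=\alpha\,(X\wedge Y)\beta\ .
\ee
At a point with $\beta\ne0$ the base curvature would equal $\alpha$, which is the excluded relation $r\Phi_{rr}=\Phi_r$.
So $\beta=0$ on the open set. But then $\alpha=0$ and $\Phi$ is constant, again a contradiction. Hence $r\Phi_{rr}=\Phi_r$ wherever a solution exists,
which means $\Phi=c_0+c_1r^2$.

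Conversely, let $\Phi=c_0+c_1r^2$. On the $r$-line choose $F^B$ so that $r^2$ obeys the equation \p{ueq} for $u_+$. Lifting from the $\tau$-line with
$u_+=\Phi$ and $u_-=1$ gives a solution on the base of \p{bh}. Since $\pi_-=0$ in \p{D}, the function $r^2$ still obeys the equation for $u_+$ on this surface.
A second lift, with $u_+=r^2$ and $u_-=1$, turns any level-zero solution on the horizon into a solution for \p{bh}. On a round sphere these exist locally.

\begin{theorem}\label{T5}
In dimension $n\ge4$, the metric \p{bh} carries a solution on a connected open set only if $\Phi=c_0+c_1r^2$ there. For a round horizon this condition is also
sufficient for local solutions. In particular, the Euclidean Schwarzschild--Tangherlini and Reissner--Nordstr\"om metrics with non-zero mass or charge
have no local solution, for any cosmological constant.
\end{theorem}

\section{Conclusion}

On a warped product with fibre of dimension at least two, the curved WDVV equation enforces the lifted form of its solutions. Without resonances it is
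equivalent to the same equation on the base, two linear equations for the factors of $h^2$, and an equation of constant level on the fibre. With resonances the
same holds on a dense open set after the fibre is enlarged. For isotropic spaces obeying \p{nc}, the family of~\cite{KKLNS1,KKLNS2} together with the branch $k>1$
is the complete list, and Theorem~\ref{T4} identifies the spaces on which the ${\cal N}{=}\,4$ supercharges of~\cite{KKLNS1} can be defined everywhere.

Our results reduce the problem to the fibre; they do not integrate the fibre equation in general. On a sphere and for $k\le1$, that equation is the flat WDVV
equation in one more dimension with a homogeneity constraint. We have also left open whether, for $n\ge4$, the singular axis can be replaced by a set of codimension
greater than two.

\end{document}
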